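# Law of mass action for the pair fraction of a Fermi gas on the BEC side of the BCS-BEC crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the classical law of atom-molecule equilibrium from the many-body Hamiltonian of a two-component Fermi gas with zero-range interactions and scattering length $a>0$. We prove that it gives the fraction of paired atoms with an error of order $n\min(a,\lambda)^3$, up to logarithms, where $n$ is the density and $\lambda$ the thermal wavelength. This bound holds at every temperature. For the occupation of the dimer state we bound the relative error, which in a nondegenerate gas stays small all the way to the Feshbach resonance. In a harmonic trap, within the local density approximation, the error is of order $\min\{(k_Fa)^6,(T_F/T)^3\}$, up to logarithms.

## I. Introduction

Fermions with a strong attraction form pairs well above the superfluid transition. In ultracold gases these pairs can be counted. Paintner *et al.* [1] mapped the pair fraction of $^6$Li on the BEC side of the crossover. They found it to be well described by a classical model of noninteracting atoms and molecules in chemical equilibrium [2], although that model ignores both interactions and quantum statistics.

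The explanations given so far rest on approximations. Reference [1] argues that the internal motion of the pairs is frozen. Pini *et al.* [3] recovered the classical law from the "bound" part of a self-consistent $t$-matrix calculation, and found sizable deviations for $(k_Fa)^{-1}\lesssim1$. The virial expansion [4] contains the law as a two-body term. However, this term is as large as the one-body term wherever atoms and pairs coexist, and the expansion does not reach the degenerate gas.

Rigorous derivations of such a law, known there as the Saha equation, exist for Coulomb gases [5–7]. They concern the limit of vanishing temperature and exponentially small density, and they assume a stability inequality. For the zero-range Fermi gas, stability was recently proved by Goto [8], who also obtained the leading low-density ground-state energy. To our knowledge, no error bound for the pair fraction is known.

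In this article, we prove the classical law with error bounds that are uniform in temperature and scattering length. The bounds become small throughout the phase diagram, except in the corner where both $T\lesssim T_F$ and $k_Fa\gtrsim1$. We combine two methods, one for the nondegenerate gas and one for low temperatures, whose ranges overlap.

We set $\hbar=k_B=2m=1$ and write

$$\beta=1/T,\quad \kappa=1/a,\quad E_b=2\kappa^2,\quad \lambda=\sqrt{4\pi\beta},\quad \ell=\min(a,\lambda),\quad s=\lambda/\ell .$$

As usual [9], the zero-range gas is defined as the limit of a lattice model. On a periodic cubic lattice with spacing $b$ and volume $V$,

$$H=\sum_{k\sigma}\epsilon_kc^\dagger_{k\sigma}c_{k\sigma}-g\int dx\,\Delta_x^\dagger\Delta_x,\qquad \frac1g=\frac1V\sum_k\frac1{2\epsilon_k+E_b}. \tag{1}$$

Here $\Delta_x=\psi_\downarrow(x)\psi_\uparrow(x)$ and $\int dx=b^3\sum_x$. The dispersion $\epsilon_k=2b^{-2}\sum_i(1-\cos k_ib)$ obeys $4k^2/\pi^2\le\epsilon_k\le k^2$. The gas is in the Gibbs state of $\mathcal K=H-\mu\hat N$, with density $n$ per spin state. The classical model predicts the pair fraction $\nu_{\rm cl}\in(0,1)$ given by

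$$\frac{\nu_{\rm cl}}{(1-\nu_{\rm cl})^2}=2^{3/2}n\lambda^3e^{\beta E_b}. \tag{2}$$

Every statement below holds for sufficiently small $b$ and, given $b$, sufficiently large $V$. These thresholds may depend on the physical parameters. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, do not. Their values may change from line to line.

## II. Calculating the pair fraction

We use two definitions of the pair fraction. The first mirrors the experiment, which counts the atoms left over when the pairs are removed. We call an $\uparrow$ atom unbound if there is no $\downarrow$ atom within a distance $R$. With $n_a(R)$ the density of such atoms, we put

$$\nu_R=1-n_a(R)/n .$$

This count can be made directly in atom-resolved images [10].

The second definition is the occupation of the dimer state, as in Eqs. (2)–(4) of Ref. [3]:

$$\hat N_d=\sum_{i\in\uparrow,\,j\in\downarrow}\Pi_{ij},\qquad \Pi=\sum_Q|\Phi_Q\rangle\langle\Phi_Q|,\qquad \Phi_Q=V^{-1/2}e^{iQ\cdot(y+r/2)}\phi(r). \tag{3}$$

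Here $r=x-y$ is the shortest separation of the two atoms. The function $\phi$ is the normalized wave function of a dimer at rest, which tends to $e^{-|r|/a}/(\sqrt{2\pi a}\,|r|)$. We put $n_d=\langle\hat N_d\rangle/V$ and $\nu_d=n_d/n$.

### A. Box expansion method

Let $z=e^{\beta\mu}$ and $z_d=z^2e^{\beta E_b}$ be the atom and dimer fugacities, and let $\zeta=z+z_d$.

**Proposition 1.** *If $s^{12}\zeta\le c$ and $R\ge\lambda$, then*

$$\begin{aligned}
n\lambda^3&=z+2^{3/2}z_d+O(s^{12}\zeta^2),\\
n_a\lambda^3&=z+O\big(z_de^{-2R/a}+s^{12}\zeta^2R^3/\lambda^3\big),\\
n_d\lambda^3&=2^{3/2}z_d\,[1+O(s^{12}\zeta)].
\end{aligned}\tag{4}$$

We have suppressed factors multiplying $z$ and $z_d$ that tend to 1, uniformly in $\mu$, as $V\to\infty$ and then $b\to0$. The leading terms in Eq. (4) are familiar. What matters is that the remainders grow only as a power of $\beta E_b$, because $s^2=\max(1,2\pi\beta E_b)$.

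*Proof.* We use an inclusion-exclusion expansion, a standard device for lattice systems [11]. Divide the torus $\mathbb T$ into a grid of boxes with sides between $\lambda$ and $2\lambda$. Two boxes touch if they share at least a corner. A cluster $\gamma$ is a nonempty set of boxes connected by touching, and $\bar\gamma$ is $\gamma$ together with all boxes that touch it.

For a set $S$ of boxes, let $\mathcal K_S$ be the compression of $\mathcal K$ to states with all atoms in $S$. Put $G_S=e^{-\beta\mathcal K_S}$, extended by zero, and $Z_S={\rm Tr}\,G_S$. Define

$$W_S=\sum_{A\subset S}(-1)^{|S\setminus A|}G_A,\qquad\text{so that}\qquad G_S=\sum_{A\subset S}W_A. \tag{5}$$

Each $W_S$ is Hermitian, conserves both spin populations, and vanishes on the vacuum unless $S$ is empty. It is the tensor product of the $W_\gamma$ over the connected components of $S$. Hence the terms of $G_S$ that have $\gamma$ as a component add up to $W_\gamma\otimes G_{S\setminus\bar\gamma}$.

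Appendix C shows that the $N$-atom parts satisfy, for each box $B$,

$$\sum_{\gamma\ni B}|\gamma|\,N\,\|W_\gamma^{(N)}\|_1\le(Cs^3)^N\omega_N. \tag{6}$$

Here $\|\cdot\|_1$ is the trace norm, and $\omega_1=z$, $\omega_2=z_d$, $\omega_3=zz_d$, $\omega_N=z_d^{N/2}$ for $N\ge4$. For $g=0$ the same bound holds with $\omega_N=z^N$. The sums of Eq. (6) over $N\ge1$, $N\ge2$ and $N\ge3$ are at most $Cs^6\zeta$, $Cs^6z_d$ and $Cs^{12}z_d\zeta$, respectively.

*Ratios of partition functions.* By the min-max principle, $Z_S$ increases with $S$. Therefore

$$0\le Z_S-Z_{S\setminus B}=\sum_{B\in\gamma\subset S}({\rm Tr}\,W_\gamma)\,Z_{S\setminus\bar\gamma}\le Cs^6\zeta\,Z_S .$$

Removing the boxes of a set $X$ one at a time gives

$$1-C|X|s^6\zeta\le \varrho(X):=Z_{\mathbb T\setminus X}/Z_{\mathbb T}\le1. \tag{7}$$

Inserting the number operator of $B$ in the same sum shows that a box contains on average at most $Cs^6\zeta$ atoms, in the Gibbs state of any $S$.

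*The densities $n$ and $n_a$.* We have the exact identities

$$\begin{aligned}
nV&=\sum_\gamma \varrho(\bar\gamma)\,{\rm Tr}(W_\gamma\hat N_\uparrow),\\
n_aV&=\sum_\gamma \varrho(\bar\gamma)\,{\rm Tr}\Big(W_\gamma\sum_{i\in\uparrow}U_i\,[1-\pi_\gamma(x_i)]\Big).
\end{aligned}\tag{8}$$

Here $U_i$ is 1 if no $\downarrow$ atom of $\gamma$ lies within $R$ of $x_i$, and 0 otherwise. The number $\pi_\gamma(x)$ is the probability of finding a $\downarrow$ atom within $R$ of $x$ in the Gibbs state of $\mathbb T\setminus\bar\gamma$. By the bound on the mean atom number, $\pi_\gamma\le Cs^6\zeta R^3/\lambda^3$.

There are at most $V/\lambda^3$ boxes, and $|\bar\gamma|\le27|\gamma|$. By Eqs. (6) and (7), we may thus set $\varrho=1$ and $\pi_\gamma=0$, and drop all terms with $N\ge3$, within the errors stated in Eq. (4).

The one-atom weights sum to $ze^{-\beta\epsilon}$. The two-atom weights sum to $z^2D$ plus their value at $g=0$, where $D=e^{-\beta H_2}-e^{-\beta H_2}|_{g=0}$ and $H_2$ is the two-atom Hamiltonian. This is because the terms with two separate one-atom clusters do not depend on $g$. The value at $g=0$ has trace norm at most $Cs^6z^2V/\lambda^3$. The traces (A5) and (A6) now give the first two lines of Eq. (4).

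*The dimer density.* The two atoms on which $\Pi$ acts belong either to one cluster or to two clusters that are disjoint and do not touch. Thus

$$n_dV=\sum_\gamma \varrho(\bar\gamma)\,{\rm Tr}(W_\gamma\hat N_d)+\sum_{\gamma,\gamma'}\varrho(\bar\gamma\cup\bar\gamma')\,{\rm Tr}\big[\Pi\,(\Gamma_\gamma^\uparrow\otimes\Gamma_{\gamma'}^\downarrow)\big], \tag{9}$$

where $\Gamma^\sigma_\gamma$ is the one-body reduction of $W_\gamma$. Its $N$-atom part has trace norm at most $N\|W^{(N)}_\gamma\|_1$.

The partial trace of $\Pi$ over the $\downarrow$ atom is diagonal in momentum, with entries $V^{-1}\sum_Q|\hat\phi(k-Q/2)|^2$. These are at most 8, by Parseval's identity on the torus of doubled side length. Hence $|{\rm Tr}\,\Pi(\Gamma\otimes\Gamma')|\le8\|\Gamma\|_1\|\Gamma'\|$.

Since $\Gamma_{\gamma'}$ is supported in $\gamma'$, any real coefficients with $|t_{\gamma\gamma'}|\le|\gamma||\gamma'|$ satisfy

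$$\Big|\sum_{\gamma,\gamma'}t_{\gamma\gamma'}{\rm Tr}\,\Pi(\Gamma_\gamma^\uparrow\otimes\Gamma^\downarrow_{\gamma'})\Big|\le8\sum_\gamma|\gamma|\,\|\Gamma^\uparrow_\gamma\|_1\;\max_B\sum_{\gamma'\ni B}|\gamma'|\,\|\Gamma^\downarrow_{\gamma'}\|_1 . \tag{10}$$

This also holds for each pair of atom numbers separately.

By Eqs. (6), (7) and (10), the terms of Eq. (9) with three or more atoms total $O(s^{12}z_d\zeta V/\lambda^3)$. So does the change caused by setting $\varrho=1$ in the two-atom terms, since $z^2\le z_d$. What remains is $z^2{\rm Tr}(\Pi e^{-\beta H_2})$, which is given by Eq. (A7). ∎

### B. Atom removal method

The box expansion fails in the degenerate gas. There we use the fact that removing an unbound atom lowers $\mathcal K$, so that such atoms must be rare.

**Proposition 2.** *Let $T\le c\kappa^2$. If $\mu\ge-3\kappa^2/4$, then $n\ge c\kappa^3$. If $\mu\le-\kappa^2/2$, then*

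$$n_a(R)\le2n\,e^{-cR/a}+C\lambda^{-3}e^{\beta\mu/2}. \tag{11}$$

*Proof.* The first statement is proved in Appendix D. For the second we combine the energy-entropy balance inequality [12] with a localization argument in the spirit of Agmon [13].

For any operator $X$ and real $t$,

$$\beta\langle X^\dagger[\mathcal K,X]\rangle\ge t\langle X^\dagger X\rangle-e^t\langle XX^\dagger\rangle. \tag{12}$$

This follows by applying $e^{t-\beta\omega}\ge t-\beta\omega$ to each transition with energy transfer $\omega$.

We also need the localization formula. Let $F$ be a real function of the configuration $\mathcal C$ of all atoms, and let $\mathcal C'$ run over the configurations that differ from $\mathcal C$ by one hop. The matrix elements of $FHF-\frac12(F^2H+HF^2)$ are $[F(\mathcal C')-F(\mathcal C)]^2/2b^2$. Hence

$$\big|\langle\Psi|FHF-\tfrac12(F^2H+HF^2)|\Psi\rangle\big|\le\frac1{2b^2}\sum_{\mathcal C}|\Psi(\mathcal C)|^2\sum_{\mathcal C'}[F(\mathcal C')-F(\mathcal C)]^2. \tag{13}$$

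Fix $0\le r\le R$ and a length $\rho\ge a$. Appendix D constructs a function $0\le F(x,Y)\le1$ of one $\uparrow$ position $x$ and all $\downarrow$ positions $Y$ with three properties:

1. $F=1$ if $|x|\le\rho$ and no $\downarrow$ atom is within $r+5\rho$ of $x$.
2. $F=0$ unless $|x|<2\rho$ and no $\downarrow$ atom is within $r+\rho$ of $x$.
3. The inner sum in Eq. (13) is at most $Cb^2/\rho^2$.

Define the removal operators

$$X_k=V^{-1/2}\int dx\,e^{-ik\cdot x}F(x,\hat Y)\,\psi_\uparrow(x),\qquad u_k=\langle X_k^\dagger X_k\rangle .$$

Since $F(x,\hat Y)$ commutes with the $\uparrow$ fields, the anticommutation relations give $X_kX_k^\dagger\le C\rho^3/V$. Property 1 and translation invariance give $\sum_ku_k\ge c\rho^3n_a(r+5\rho)$.

By property 2, the removed atom does not interact where $F\neq0$. In first quantization, with $F_i=F(x_i,Y)$, we therefore have

$$\sum_kX_k^\dagger(\mathcal K+\epsilon_k-\mu)X_k=\sum_iF_i\mathcal KF_i,\qquad \sum_kX_k^\dagger X_k=\sum_iF_i^2 .$$

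Equation (13) and properties 2 and 3 then yield

$$\sum_k\langle X_k^\dagger[\mathcal K,X_k]\rangle\le-\sum_k(\epsilon_k-\mu)u_k+C\rho\,n_a(r). \tag{14}$$

Now apply Eq. (12) to $X_k$ with $t=-\beta(\epsilon_k-\mu/2)$ and sum over $k$. Comparison with Eq. (14) gives

$$\tfrac12|\mu|\sum_ku_k\le C\rho\,n_a(r)+CT\rho^3\lambda^{-3}e^{\beta\mu/2},$$

and hence

$$n_a(r+5\rho)\le C(a/\rho)^2\,n_a(r)+C\lambda^{-3}e^{\beta\mu/2}. \tag{15}$$

Choose $\rho$ to be a fixed multiple of $a$ that makes the first coefficient at most $1/2$. Iteration from $n_a(0)\le n$ proves Eq. (11). ∎

## III. Results

We now combine the two methods, beginning with the homogeneous gas.

**Theorem 1.** *There are constants $c$, $C_1$ and $C$ with the following property. Let $a>0$ and $T>0$ be arbitrary. Suppose that $\alpha=n\min(a,\lambda)^3\le c$, and put $L=\ln(1/\alpha)$. Then for every $R\ge C_1\ell L$,*

$$|\nu_R-\nu_{\rm cl}|\le C\,nR^3L^6. \tag{16}$$

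*In particular, the error is $O(\alpha L^9)$ for $R=C_1\ell L$.*

**Theorem 2.** *If $(1+\beta E_b)^6n\lambda^3\le c$, then*

$$\Big|\frac{\nu_d}{\nu_{\rm cl}}-1\Big|\le C\,(1+\beta E_b)^6\,n\lambda^3. \tag{17}$$

*Proof of both theorems.* Suppose first that $s^{12}n\lambda^3$ is small. Proposition 1 applies at the chemical potential where $\zeta=2n\lambda^3$, and there it gives a density larger than $n$. The density increases with $\mu$, so the actual state has $\zeta\le2n\lambda^3$ and Proposition 1 applies to it.

Put $\bar n=(z+2^{3/2}z_d)/\lambda^3$. Then $\bar n/n=1+O(s^{12}n\lambda^3)$. The fraction $2^{3/2}z_d/(\bar n\lambda^3)$ solves Eq. (2) exactly at density $\bar n$. Moreover,

$$0\le\frac{d\ln\nu_{\rm cl}}{d\ln n}=\frac{1-\nu_{\rm cl}}{1+\nu_{\rm cl}}\le1 .$$

The third line of Eq. (4) now proves Theorem 2. The second line gives, for $R\ge\lambda$,

$$|\nu_R-\nu_{\rm cl}|\le C\big[s^{12}nR^3+(z_d/\zeta)\,e^{-2R/a}\big]. \tag{18}$$

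For Theorem 1 we distinguish two cases.

(i) Let $\beta\kappa^2<6L$. Then $s^2\le24\pi L$, so that $s^{12}n\lambda^3=s^{15}\alpha$ is small and $R\ge\lambda$. Thus Eq. (18) applies, and its first term is bounded as in Eq. (16). If $\ell=a$, the second term is at most $\alpha^{2C_1}$. If $\ell=\lambda$, it is at most $ze^{\beta E_b}\le C\alpha$.

(ii) Let $\beta\kappa^2\ge6L$. Then $\ell=a$ and $n=\alpha\kappa^3$, so Proposition 2 forces $\mu<-3\kappa^2/4$. For large enough $C_1$, Eq. (11) gives

$$1-\nu_R\le2\alpha^{cC_1}+C\alpha^{-1}e^{-3\beta\kappa^2/8}\le C\alpha .$$

Equation (2) gives $(1-\nu_{\rm cl})^2\le e^{-\beta E_b}/\alpha\le\alpha^{11}$. Both fractions therefore equal 1 up to $O(\alpha)$, and $\alpha\le nR^3$. ∎

Theorem 1 puts no lower limit on the temperature, so it includes the superfluid part of the BEC regime. It also shows that the pair fraction is insensitive to $R$ over a wide window, as a meaningful count should be. We do not expect an error smaller than first order in the density, since accidental neighbors contribute $4\pi nR^3/3$ even in an ideal gas.

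Theorem 2 remains informative when pairs are rare, and it is uniform as $a\to\infty$. In a nondegenerate gas, the classical law for the dimer occupation thus suffers no breakdown on approaching the resonance.

We turn to a harmonic trap with potential $\mathcal U(x)$ and mean frequency $\bar\omega$. We treat it in the local density approximation, $\mu(x)=\mu_0-\mathcal U(x)$, which is an additional assumption. With $T_F=k_F^2=\bar\omega(6N_\sigma)^{1/3}$, the classical law used in Ref. [1] reads

$$\frac{(1-\nu_{\rm cl})^2}{\nu_{\rm cl}}=6\Big(\frac T{T_F}\Big)^3e^{-\beta E_b}. \tag{19}$$

**Corollary.** *Let $\eta=k_F\ell=\min\{k_Fa,(4\pi T_F/T)^{1/2}\}$ and $R=C_1\ell\ln(1/\eta)$, with $C_1$ a sufficiently large constant. In the local density approximation, the pair fractions of the whole cloud obey*

$$|\nu_R-\nu_{\rm cl}|\le C\eta^6\ln^{11}(1/\eta),\qquad \Big|\frac{\nu_d}{\nu_{\rm cl}}-1\Big|\le C\Big(1+\frac{E_b}T\Big)^6\Big(\frac{T_F}T\Big)^3. \tag{20}$$

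*The first bound holds whenever $\eta\le c$. The second holds whenever $(1+E_b/T)^6(T_F/T)^3\le c$.*

*Proof.* Put $\mathcal Z=(T/\bar\omega)^3$, so that $\int dx\,\lambda^{-3}e^{-j\beta\mathcal U}=j^{-3/2}\mathcal Z$. Integrating Eq. (4) over the trap gives the same three formulas for the total numbers divided by $\mathcal Z$. They now contain the central fugacities, and the factors $2^{3/2}$ are absent.

The proof above therefore applies with $n\lambda^3$ replaced by $N_\sigma/\mathcal Z=(T_F/T)^3/6$, which is a constant times $(\eta s)^6$. This gives the second bound. For $\beta\kappa^2<48\ln(1/\eta)$ it gives $|\nu_R-\nu_{\rm cl}|\le C\eta^6s^{15}\ln^3(1/\eta)$, which implies the first bound.

Now let $\beta\kappa^2\ge48\ln(1/\eta)$. If $\mu_0\ge-\kappa^2/2$, Proposition 2 gives $n\ge c\kappa^3$ wherever $\mathcal U\le\kappa^2/4$. This means $k_Fa\ge c$, which is excluded for small $\eta$. Hence $\mu_0<-\kappa^2/2$, and integrating Eq. (11) yields

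$$1-\nu_R\le2e^{-cR/a}+C\eta^{-6}e^{-\beta\kappa^2/4}\le C\eta^6 .$$

Equation (19) gives the same bound for $1-\nu_{\rm cl}$. ∎

## IV. Conclusion

We have shown that the classical atom-molecule model gives the pair fraction of the zero-range Fermi gas whenever the smaller of the dimer size and the thermal wavelength is well below the interparticle distance. In a trap the error falls off, up to logarithms, at least as fast as $(k_Fa)^6$ and as $(T_F/T)^3$. The agreement observed in Ref. [1] thus reflects an asymptotically exact law.

We have not evaluated or optimized the constants and logarithms, so the bounds do not supply numerical error bars for the existing data. Our two pair numbers are equilibrium observables, and we have not modeled the dynamics of the optical or magnetic transfer. The region $T\lesssim T_F$, $k_Fa\gtrsim1$ remains open.

## Appendix A: Energy bounds and two-atom traces

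The stability bound (A2) is due to Goto [8], who proved it by spin-reflection positivity. We need two refinements and therefore give a direct argument. It uses an integral representation familiar from work on dilute Fermi gases (see, e.g., Ref. [14]).

For any function $\xi_k>0$, put

$$\chi=\frac1V\sum_k\frac1{2\xi_k},\qquad \mathcal E_\sigma=\sum_k\xi_kc^\dagger_{k\sigma}c_{k\sigma},\qquad \psi_\sigma(x,t)=V^{-1/2}\sum_ke^{ik\cdot x-t\xi_k}c_{k\sigma}.$$

The anticommutation relations give $\int_0^\infty\|\psi_\sigma(x,t)\|^2dt=\chi$. Integrating $\partial_t(\psi_\downarrow\psi_\uparrow)$ shows that $\Delta_x=\Delta_x^\uparrow+\Delta_x^\downarrow$, with

$$\Delta_x^\uparrow=-\int_0^\infty\psi_\downarrow\,\partial_t\psi_\uparrow\,dt,\qquad \Delta_x^\downarrow=\int_0^\infty\psi_\uparrow\,\partial_t\psi_\downarrow\,dt .$$

By the Cauchy-Schwarz inequality,

$$\int dx\,\|\Delta_x^\sigma\Psi\|^2\le\chi\int dx\int_0^\infty dt\,\|\partial_t\psi_\sigma\Psi\|^2=\frac\chi2\langle\Psi|\mathcal E_\sigma|\Psi\rangle. \tag{A1}$$

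Thus $\int dx\,\Delta_x^\dagger\Delta_x\le\chi(\mathcal E_\uparrow+\mathcal E_\downarrow)$. It follows that $H\ge\sum(\epsilon_k-\xi_k)c^\dagger_{k\sigma}c_{k\sigma}$ whenever $g\chi\le1$. The choice $\xi=\epsilon+\kappa^2$ gives

$$H\ge-E_b\hat N/2. \tag{A2}$$

To count states we must retain some kinetic energy. There is a constant $A_0$ such that

$$H\ge\sum_{k\sigma}(\tau_k-A_0\ell^{-2})\,c^\dagger_{k\sigma}c_{k\sigma},\qquad \tau_k=\ell^{-3/2}\epsilon_k^{1/4}. \tag{A3}$$

To see this, use units with $\ell=1$, so that $\kappa\le1$, and take $\xi=\epsilon-\epsilon^{1/4}+A_0$. Then $\frac34\epsilon+A_0-1\le\xi\le\epsilon+A_0$, and

$$\frac2g-2\chi\ge\frac1V\sum_k\frac{A_0-1-\epsilon_k^{1/4}}{\xi_k(\epsilon_k+1)}\ge c\sqrt{A_0}-C .$$

The right-hand side is positive for large $A_0$.

For two atoms we use the standard limit

$$\frac1g-\frac1V\sum_k\frac1{\epsilon_k+\epsilon_{P-k}+E}\ \to\ \frac{\sqrt{P^2/4+E/2}-\kappa}{8\pi}. \tag{A4}$$

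It holds locally uniformly for $P^2/2+E>0$. It follows by dominated convergence, because after the shift $k\to k+P/2$ the subtracted integrand is $O(k^{-4})$.

At total momentum $Q$ the interaction has rank one. By Eq. (A4), the lowest eigenvalue $E_Q$ tends to $Q^2/2-E_b$. Its eigenvector, proportional to $(\epsilon_k+\epsilon_{Q-k}-E_Q)^{-1}$, approaches $\Phi_Q$ in norm. Equation (A3) bounds $E_Q$ below by a $b$-independent multiple of $|Q|^{1/2}$ minus a constant. Dominated convergence therefore gives

$$V^{-1}\sum_Qe^{-\beta E_Q}\to2^{3/2}\lambda^{-3}e^{\beta E_b}.$$

The other eigenvalues interlace with the free ones, which are at least $cQ^2$. Hence $\sum_Qe^{-\beta E_Q}-CV/\lambda^3\le{\rm Tr}\,D\le\sum_Qe^{-\beta E_Q}$. In the limit we obtain

$$(\lambda^3/V)\,{\rm Tr}\,D=2^{3/2}e^{\beta E_b}+O(1), \tag{A5}$$

$$0\le(\lambda^3/V)\,{\rm Tr}(1_{|r|>R}D)\le2^{3/2}e^{\beta E_b-2R/a}+CR^3/\lambda^3, \tag{A6}$$

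$$(\lambda^3/V)\,{\rm Tr}(\Pi e^{-\beta H_2})=2^{3/2}e^{\beta E_b}. \tag{A7}$$

The lower bound in Eq. (A6) follows from the Feynman-Kac formula, since the interaction is attractive. For the upper bound, subtract the contribution of $|r|\le R$ from ${\rm Tr}\,D$. In that contribution, keep only the lowest state of $H_2$ for each $Q$, whose weight inside $R$ tends to $1-e^{-2R/a}$. The free part contributes at most $CVR^3/\lambda^6$.

## Appendix B: Three atoms

The zero-range three-body problem has no bound state at equal masses [15]. We need the corresponding statement for the lattice limit.

**Lemma.** *For each $\delta>0$, three atoms have energy at least $-E_b-\delta$ if $b$ is small and $V$ is large.*

*Proof.* It suffices to treat two $\uparrow$ atoms and one $\downarrow$ atom. We set $\kappa=1$.

Suppose the claim fails along a sequence with $b\to0$ and with $V$ growing as fast as we wish. There are then eigenstates $\Psi$ with total momenta $K$ and energies $-E$, where $E_b+\delta\le E\le3$ by Eq. (A2). Equation (A3) shows that $K$ is bounded, so we may assume that $E$ and $K$ converge.

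Let $\Psi(k,p)$ be the amplitude in the two $\uparrow$ momenta. Put

$$f(p)=g\sqrt{2/V}\sum_k\Psi(k,p),\qquad \mathcal D=\epsilon_k+\epsilon_p+\epsilon_{K-k-p}+E .$$

The Schrödinger equation reads $\mathcal D\Psi=[f(p)-f(k)]/\sqrt{2V}$. It implies $\|\Psi\|^2\le C\sum_p|f(p)|^2$ and the Skorniakov-Ter-Martirosian equation

$$\Big[\frac1g-\frac1V\sum_k\frac1{\mathcal D}\Big]f(p)+\frac1V\sum_k\frac{f(k)}{\mathcal D}=0. \tag{B1}$$

*Control of large momenta.* Take $\xi=\epsilon+1$, so that $\chi=1/g$, and put $\chi_P=V^{-1}\sum_k(\xi_k+\xi_{P-k})^{-1}$. The Fourier components of $\Delta^\uparrow_x$ are

$$\Delta_P^\uparrow=V^{-1/2}\sum_k\frac{\xi_k}{\xi_k+\xi_{P-k}}\,c_{P-k\downarrow}c_{k\uparrow}.$$

We have $V^{-1}\sum_k\xi_k/(\xi_k+\xi_{P-k})^2=\chi_P/2$, and there is only one $\downarrow$ atom. The Cauchy-Schwarz inequality therefore gives $\sum_P2\|\Delta_P^\uparrow\Psi\|^2/\chi_P\le\langle\Psi|\mathcal E_\uparrow|\Psi\rangle$. Together with Eq. (A1) for $\Delta^\downarrow$, this yields

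$$\sum_P\frac{2\|\Delta_P\Psi\|^2}{\chi+\chi_P}\le\langle\Psi|\mathcal E_\uparrow+\mathcal E_\downarrow|\Psi\rangle .$$

Next, note that

$$\chi-\chi_P=\frac1V\sum_k\frac{(\xi_k-\xi_{P-k})^2}{4\xi_k\xi_{P-k}(\xi_k+\xi_{P-k})}\ge0 .$$

The terms with $|k|\le|P|/10$ show that this is at least $c|P|$ for $|P|\ge C$. Since $g\|\Delta_P\Psi\|=|f(K-P)|$, subtracting the interaction energy gives

$$\frac12\sum_P(\chi-\chi_P)\,|f(K-P)|^2\le\langle\Psi|H+3|\Psi\rangle\le C\sum_p|f(p)|^2. \tag{B2}$$

*Passage to the limit.* Regard $f$ as a step function on $\mathbb R^3$, normalized in $L^2$, and take a weakly convergent subsequence. The bracket in Eq. (B1) has a positive limit by Eq. (A4). The kernel $1/\mathcal D$ converges in $L^2(dk)$ for each $p$. Hence $f$ converges pointwise and boundedly on compact sets. By Eq. (B2), the limit is normalized and obeys $\int|p||f|^2<\infty$.

Shift all momenta by $K/3$ and put $2q^2=E+K^2/3$, so that $q>1$. The limit solves

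$$\frac{\sqrt{3p^2/4+q^2}-1}{8\pi}\,f(p)+\int\frac{d^3k}{(2\pi)^3}\frac{f(k)}{2(\mathcal A+p\cdot k)}=0,\qquad \mathcal A=p^2+k^2+q^2. \tag{B3}$$

Multiply by $\overline{f(p)}$ and integrate. The double integral converges absolutely, because $|p\cdot k|\le\mathcal A/2$ and $p^2\int d^3k\,[k^2(p^2+k^2)]^{-1}=2\pi^2|p|$.

The part of the kernel that is even in $k$ is $\frac12\int_0^\infty e^{-t\mathcal A}\cosh(t\,p\cdot k)\,dt$, which is positive semidefinite. The odd part has modulus at most $2|p\cdot k|/3\mathcal A^2$. We estimate its contribution using

$$2|f(p)f(k)|\le|f(p)|^2|p|/|k|+|f(k)|^2|k|/|p| .$$

Its modulus is then at most the integral of $|f(p)|^2$ times

$$\int\frac{d^3k}{(2\pi)^3}\frac{2|p\cdot k|\,|p|}{3\mathcal A^2|k|}=\frac{p^2}{24\pi\sqrt{p^2+q^2}} .$$

The coefficient of $f(p)$ in Eq. (B3) exceeds $3p^2/(64\pi\sqrt{p^2+q^2})$. Since $3/64>1/24$, we obtain $f=0$, a contradiction. ∎

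## Appendix C: Cluster weights

We prove Eq. (6). In the $N$-atom sector put $h=H+\theta_N$, with $\theta_1=0$, $\theta_2=E_b$, $\theta_3=E_b+T$ and $\theta_N=NE_b/2$ for $N\ge4$. For $g=0$, take $\theta_N=0$. Equation (A2) and Appendix B give

$$0\le h\le\Omega:=13N/b^2,\qquad z^Ne^{\beta\theta_N}\le e\,\omega_N .$$

The same bounds hold for the compression $h_A$ to any set $A$ of boxes.

Extend $e^{-\beta h_A/2}$ by zero and put $v_A=\sum_{A'\subset A}(-1)^{|A\setminus A'|}e^{-\beta h_{A'}/2}$. Squaring $e^{-\beta h_S/2}=\sum_{A\subset S}v_A$ and inverting Eq. (5) gives

$$W_S^{(N)}=z^Ne^{\beta\theta_N}\sum_{A\cup A'=S}v_Av_{A'}. \tag{C1}$$

We bound one factor in trace norm and the other in operator norm.

*Trace norm.* Since $h\ge0$, $h\ge H$ and $\beta/2\ge\ell^2/8\pi$, Eq. (A3) yields

$${\rm Tr}\,e^{-\beta h_A/2}\le{\rm Tr}\,e^{-\ell^2H_A/8\pi}\le\frac{C^N}{N!}\big({\rm tr}\,e^{-\ell^2\tau_A/8\pi}\big)^N .$$

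Here $\tau_A$ is the compression of the one-atom operator $\tau$. By Jensen's inequality, the one-atom trace is at most the trace of $e^{-\ell^2\tau/8\pi}$ over the sites of $A$, which is at most $Cs^3|A|$. Using $|A|^N/N!\le e^{|A|}$, we get

$$\|v_A\|_1\le(2e)^{|A|}(Cs^3)^N. \tag{C2}$$

*Operator norm.* We use Carne's Chebyshev method [16]. With $u=\beta\Omega/4$,

$$e^{-\beta h_{A'}/2}=e^{-u}\sum_{j\in\mathbb Z}I_j(u)\,T_{|j|}(1-2h_{A'}/\Omega),$$

where $I_j$ are modified Bessel functions and $T_j$ are Chebyshev polynomials. Each operator $T_{|j|}(1-2h_{A'}/\Omega)$ has norm at most 1.

A matrix element of a polynomial of degree $j$ is a sum over histories with at most $j$ hops. The alternating sum over $A'$ retains only histories that visit every box of $A$. Among these boxes, at least $|A|/27$ can be chosen so that no two touch, and these are at mutual distances of at least $\lambda$. To visit them, $N$ atoms need at least $J=(|A|/27-N)\lambda/b$ hops. All terms with $|j|<J$ therefore cancel in $v_A$.

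The generating function $\sum_jI_j(u)e^{\vartheta j}=e^{u\cosh\vartheta}$ gives, for $0\le\vartheta\le1$,

$$e^{-u}\sum_{|j|\ge J}I_j(u)\le2e^{-\vartheta J+u\vartheta^2}.$$

Choose $\vartheta=Mb/\lambda$, where $M$ is a constant. Then $u\vartheta^2=13M^2N/16\pi$, and

$$\|v_A\|\le2^{|A|+1}e^{-M|A|/27}\,C_M^N, \tag{C3}$$

with $C_M$ depending only on $M$.

Equation (C1) has $3^{|S|}$ terms, and in each of them one set has at least $|S|/2$ boxes. Applying Eq. (C3) to that factor and Eq. (C2) to the other, we obtain

$$\|W_S^{(N)}\|_1\le\big(12e\cdot e^{-M/54}\big)^{|S|}(Cs^3)^N\omega_N .$$

At most $(26e)^m$ clusters of $m$ boxes contain a given box. A sufficiently large fixed $M$ therefore gives Eq. (6).

## Appendix D: Auxiliary estimates for the atom removal method

*The cutoff function.* Let $f_0(x)$ equal 1 for $|x|\le\rho$ and 0 for $|x|\ge2\rho$. Let $w(y)$ equal 1 for $|y|\le r+3\rho$ and 0 for $|y|\ge r+4\rho$. Both interpolate linearly in the radius. Put

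$$F(x,Y)=f_0(x)\,\max\{0,\,1-\Sigma\},\qquad \Sigma=\sum_jw(y_j)^3 .$$

Properties 1 and 2 are immediate.

For property 3, a hop of $x$ changes $F$ by at most $b/\rho$. A hop of $y_j$ changes $\Sigma$ by at most $3(b/\rho)[w(y_j)+b/\rho]^2$, which is below 1 for small $b$. Such a hop can therefore affect $F$ only if $\Sigma\le2$.

By the Pauli principle, at most $C[(R+5\rho)/b]^3$ atoms are close enough to contribute. For these,

$$\sum_j[w(y_j)+b/\rho]^4\le8\Sigma+Cb\,(R+5\rho)^3/\rho^4\le17$$

when $b$ is small. This proves property 3.

*The first statement of Proposition 2.* The pressure $\mathcal P(\mu)$ is convex, with derivative $2n$. Since $T\le c\kappa^2$, we have $\ell=a$. At $\mu=-(A_0+1)\kappa^2$, Eq. (A3) gives

$$\mathcal P\le\frac{2T}V\sum_ke^{-\beta\tau_k}\le CT\kappa^3 .$$

At $\mu=-3\kappa^2/4$ we use a trial state. Multiply the dimer eigenstate $\Phi_0$ by $f_0(x)f_0(y)$, with $\rho$ a large fixed multiple of $a$. Its squared norm is then at least $c\rho^3/V$. By Eq. (13), its normalized energy is at most $-E_b+C/\rho^2$, so that $\langle\mathcal K\rangle\le-\kappa^2/4$.

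Placing one such dimer in each of $cV/\rho^3$ separated regions gives $\mathcal P\ge c\kappa^5$. For small $T/\kappa^2$, convexity now implies $n\ge c\kappa^3$ at $\mu=-3\kappa^2/4$, and hence at all larger $\mu$.
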